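\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H^{n-1}}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\PHI}{\mathbf{\Phi}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cof}{cof}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
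\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{On small capillarity droplets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Maggi and Mihaila on the position and shape of small energy-minimizing droplets in a container, together with a rate for the $C^1$-convergence of their interfaces to a spherical cap.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the description of small droplets in a container found by Maggi and Mihaila \cite{MM}. The container is a bounded open set $A\subset\R^n$, and the liquid fills a set of finite perimeter $E\subset A$. Given an adhesion coefficient $\s:\pa A\to(-1,1)$ and a bounded potential $g:A\to\R$, the Gauss free energy of $E$ is
\[
\E(E)=\F_{A,\s}(E)+\int_E g\,dx\,,\qquad \F_{A,\s}(E)=P(E;A)+\int_{\pa A\cap\pa^*E}\s\,d\Ha\,.
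\]
The two terms of $\F_{A,\s}$ are the costs of the free interface and of the wetted part of the wall. We study the minimizers $E_m$ in
\begin{equation}\label{problem}
\gamma(m)=\inf\big\{\E(E):E\subset A\,,\ |E|=m\big\}
\end{equation}
when $m$ is small.

For the classical theory of this problem we refer to \cite{Finn}, and for its formulation among sets of finite perimeter to \cite[Chapter 19]{Book}. Regularity up to the wall was proved by Taylor \cite{Taylor} when $n=3$; we shall rely on the theory of De Philippis and Maggi \cite{DPM}, which is valid in every dimension. In the absence of a container, small droplets were described by Figalli and Maggi \cite{FM}. When $\s$ and $g$ vanish, Fall \cite{Fall} proved that they concentrate where the mean curvature of the wall is largest. Global minimizers for general $\s$ and $g$ were treated in \cite{MM}, and local minimizers in the hydrophilic regime were later studied by Delgadino and Weser \cite{DW}.

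The limiting shape is a truncated ball resting on the boundary of the half-space $H=\{x_n>0\}$. For $\tau\in(-1,1]$ let
\[
V(\tau)=|H\cap B_{\tau e_n,1}|\,,\qquad K(\tau)=\frac{H\cap B_{\tau e_n,1}}{V(\tau)^{1/n}}\,,\qquad \psi(\tau)=n\,V(\tau)^{1/n}\,.
\]
As we shall see, $K(\tau)$ minimizes $\F_{H,\tau}$ at unit volume, and $\psi(\tau)$ is its energy. We set $\s_0=\min_{\pa A}\s$.

\begin{theorem}\label{thm main}
Let $n\ge2$, let $A\subset\R^n$ be a bounded open set with $C^{1,1}$-boundary, let $\s:\pa A\to(-1,1)$ be Lipschitz, and let $g\in L^\infty(A)$. There are $C_0,m_0>0$, depending only on $A$, $\s$ and $g$, for which the following holds.

Let $E_m$ be a minimizer in \eqref{problem} with $m\le m_0$, and set $M_m=\ov{A\cap\pa E_m}$ and $M_0=\ov{H\cap\pa K(\s_0)}$. Then there are $p_m\in\pa A$ and a linear isometry $S_m$ such that
\begin{gather}
E_m\subset B_{p_m,C_0m^{1/n}}\,,\qquad 0\le\s(p_m)-\s_0\le C_0\,m^{1/n}\,,\label{main position}\\
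\hd\Big(S_m\Big(\frac{M_m-p_m}{m^{1/n}}\Big),M_0\Big)\le C_0\,m^{1/(2n^2)}\,.\label{main hd}
\end{gather}
Furthermore there is a map $f_m:M_0\to M_m$ such that, for every $\alpha\in(0,1)$, $M_m$ is a $C^{1,\alpha}$-hypersurface with boundary $\bd(M_m)=M_m\cap\pa A$, $f_m$ is a $C^{1,\alpha}$-diffeomorphism, and
\begin{equation}\label{main C1}
\big\|f_m-\big(p_m+m^{1/n}S_m^{-1}\big)\big\|_{C^1(M_0)}\le C_0\,m^{1/n}\,m^{1/(4n^3)}\,.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{MM}, where $A$ is connected, $g$ is Lipschitz, and the right-hand side of \eqref{main C1} is $o(m^{1/n})$. The question of a rate in \eqref{main C1} was raised there; we do not claim that ours is optimal. The expansion $\gamma(m)=\psi(\s_0)\,m^{(n-1)/n}+O(m)$ of \cite[Remark 1.2]{MM} is part of Lemma \ref{lemma one drop} below.
\end{remark}

Let us explain where the proof is shortened. In \cite{MM} the almost-minimality of $E_m$ at the scale $m^{1/n}$ comes late, because the variations that restore the volume constraint are built on the limiting cap. To reach that cap, the droplet is first confined to a ball of radius $O(m^{1/(2n)})$ by a grid argument and a truncation argument, and a compactness theorem in the half-space is proved by slicing. Once almost-minimality has given the correct diameter, part of the argument is run a second time. The maps $f_m$ are obtained from a gluing theorem of \cite{CLM}.

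We prove almost-minimality first, knowing nothing about the position or the shape of the droplet (Lemma \ref{lemma penalty}). Replace the volume constraint by the penalty $\Lambda\,m^{-1/n}\big||G|-m\big|$. If a penalized minimizer $G$ has the wrong volume, then its first variation shows that a mollification of $1_G$ at a scale comparable to $m^{1/n}$ is nearly constant over distances comparable to $\Lambda\,m^{1/n}$. For large $\Lambda$, the set $G$ does not have enough volume for this. Density estimates follow. They split $E_m$ into a bounded number of pieces of diameter $O(m^{1/n})$, and by concavity there is only one piece. No preliminary confinement and no compactness theorem in the half-space are needed.

After flattening the wall, the quantitative Wulff inequality and the density estimates give \eqref{main hd}. One application of the divergence theorem then shows that the excess is small at every point of the interface, so that the interface is regular. Radial projection from the center of the base of the cap preserves the wall, and its inverse provides $f_m$ with no gluing.

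Besides textbook facts on sets of finite perimeter and linear elliptic equations, we use two external results, both also used in \cite{MM}: the quantitative Wulff inequality \cite{FMP} and the small-excess regularity criterion \cite{DPM,DS}. They are stated as Theorems \ref{thm wulff} and \ref{thm reg}. No result of \cite{MM} is used. Nor do we use the sharp stability theorems in the half-space proved since then by Pascale and Pozzetta \cite{PP} and by Kreutz and Schmidt \cite{KS}, which could replace the slicing argument of \cite{MM} but do not address its other steps.

Several ideas are borrowed. From \cite{MM} we keep the comparison with a Wulff energy, the use of concavity, and the passage from volume to Hausdorff distance through density estimates. Absorbing $\s$ into an anisotropic integrand is a device of \cite{DPM}. Penalization of the volume is a standard method, see Esposito and Fusco \cite{EF}. Nani and Vincini \cite{NV} combine it with density estimates to separate the components of droplets outside a convex obstacle, and prove connectedness for small volumes by blow-up. Bounding the mean curvature before the diameter is the route of Morgan and Johnson \cite{MJ} in closed manifolds. The integral in \eqref{L2 normal} is a variant of the oscillation of Fusco and Julin \cite{FJ}. Carazzato, Pascale and Pozzetta \cite{CPP} study its capillary version, and they also parametrize interfaces radially over a hemisphere. What we add is the direct proof of Lemma \ref{lemma penalty} and the arrangement of the argument around it.

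Section \ref{section half-space} deals with droplets of almost optimal energy in a half-space. In section \ref{section concentration} we prove the almost-minimality of $E_m$ and its concentration at the wall, and in section \ref{section conclusion} we combine the two parts. We first fix some notation.

\medskip

\noindent{\bf Sets in $\R^n$}: $B_{x,r}$ is the open ball with center $x$ and radius $r$, and $B_r=B_{0,r}$. We write $I_r(Z)$ for the open $r$-neighborhood of a set $Z$, $\hd$ for the Hausdorff distance, and $\bd(M)$ for the boundary of a manifold $M$.

\medskip

\noindent{\bf Sets of finite perimeter}: We follow \cite{Book}; thus $\pa^*E$ is the reduced boundary, $\nu_E$ the outer normal, $P(E;Z)=\Ha(Z\cap\pa^*E)$ and $P(E)=P(E;\R^n)$. All droplets and competitors have finite perimeter. As in \cite{MM}, a droplet $E$ is represented so that $\pa E=\ov{\pa^*E}$. If $E\subset\Omega$ with $\Omega$ open, and $G$ is either $E$ or $\Omega\setminus E$, this implies $|G\cap B_{x,r}|>0$ for all $x\in\ov G$ and $r>0$.

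\section{Almost optimal droplets in a half-space}\label{section half-space}

In this section we fix $\tau\in(-1,1)$ and write $K=K(\tau)$ and $M_0=\ov{H\cap\pa K}$. Set
\[
X(x)=V(\tau)^{1/n}x-\tau e_n\,,\qquad D=\{|X|<1\}\,.
\]
Then $D$ is a ball containing the origin, $X$ is its outer unit normal on $\pa D$, $K=D\cap H$ and $M_0=\pa D\cap\ov H$. Since $\Div X=\psi(\tau)$, and $X\cdot(-e_n)=\tau$ on $\pa H$, the divergence theorem gives
\begin{equation}\label{identity}
\F_{H,\tau}(F)-\psi(\tau)\,|F|=\int_{H\cap\pa^*F}(1-X\cdot\nu_F)\,d\Ha
\end{equation}
for every bounded $F\subset H$. In particular $\F_{H,\tau}(K)=\psi(\tau)$.

We denote by $\pi:\R^n\setminus\{0\}\to\pa D$ the projection along rays from the origin. It is smooth, it fixes the points of $\pa D$, and it preserves the sign of $x_n$.

\subsection{Stability in Hausdorff distance}

We start from the following result.

\begin{theorem}[{\cite[Theorem 1.1]{FMP}}]\label{thm wulff}
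Let $W\subset\R^n$ be a nonempty bounded open convex set, and let $h_W(\nu)=\sup_{x\in W}x\cdot\nu$. If $F$ has finite perimeter and $|F|=1$, then for some $w\in\R^n$
\[
\int_{\pa^*F}h_W(\nu_F)\,d\Ha\ge n|W|^{1/n}\Big(1+c(n)\,\big|F\Delta\big(w+|W|^{-1/n}W\big)\big|^2\Big)\,,
\]
where $c(n)>0$.
\end{theorem}

The usual normalization $0\in W$ is immaterial here, because $\int_{\pa^*F}\nu_F\,d\Ha=0$. Take $W=\{x\in B_1:x_n>-\tau\}$, so that $h_W\le1$ on unit vectors and $h_W(-e_n)=\tau$. If $F\subset H$, then $\nu_F=-e_n$ a.e. on $\pa H\cap\pa^*F$, and the integral above is at most $\F_{H,\tau}(F)$. Hence, if $F\subset H$ and $|F|=1$, there is $w\in\R^n$ with
\begin{equation}\label{stability}
\F_{H,\tau}(F)\ge\psi(\tau)\,\big(1+c(n)\,|F\Delta(w+K)|^2\big)\,.
\end{equation}
By scaling,
\begin{equation}\label{half-space inequality}
\F_{H,\tau}(F)\ge\psi(\tau)\,|F|^{(n-1)/n}\qquad\text{for every bounded }F\subset H\,.
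\end{equation}

\begin{definition}\label{def regular}
Let $\la\ge1$. A set $F\subset H$ is \emph{$\la$-regular} if $|F|=1$, $\diam F\le\la$, $\ov F\cap\pa H\ne\emptyset$, and, for both $G=F$ and $G=H\setminus F$,
\begin{equation}\label{density}
|G\cap B_{x,\rho}|\ge\frac{\rho^n}\la\,,\qquad P(G;B_{x,\rho})\le\la\,\rho^{n-1}\,,\qquad\forall x\in\ov G\,,\ \rho\le\frac1\la\,.
\end{equation}
\end{definition}

For the rest of the section, $C$ and $c$ are positive constants depending only on $n$, $\tau$ and $\la$, and ``$\de$ small'' means that $\de>0$ is smaller than such a constant. By covering, a $\la$-regular set has $P(F)\le C$. We denote its interface by $N=\ov{H\cap\pa F}$. Since the sets $H\cap B_{x,\rho}$ are connected, $N=\ov F\cap\ov{H\setminus F}$.

\begin{proposition}\label{prop hd}
Let $F$ be $\la$-regular, with $\F_{H,\tau}(F)\le\psi(\tau)+\de^{2n}$ and $\de$ small. After a translation of $F$ parallel to $\pa H$, we have $0\notin N$ and
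\begin{equation}\label{projection}
\pi(N)=M_0\,,\qquad|\pi(x)-x|\le C\de\quad\forall x\in N\,.
\end{equation}
In particular $\hd(N,M_0)\le C\de$.
\end{proposition}

\begin{proof}
By \eqref{stability}, after a horizontal translation we have $|F\Delta K'|\le C\de^n$, where $K'=te_n+K$ for some $t\in\R$.

If $x\in\ov F$, $\rho\le1/\la$ and $B_{x,\rho}$ misses $K'$, then \eqref{density} gives $\rho\le C\de$. As $\de$ is small, $\ov F\subset I_{C\de}(K')$. Since $\ov F$ meets $\pa H$, this forces $t\le C\de$. If $t<0$, then $c\min\{|t|,1\}\le|K'\setminus H|\le C\de^n$. Thus $|t|\le C\de$ and $\ov F\subset I_{C\de}(D)$.

Next suppose that $x\in\ov{H\setminus F}$, $\rho\le1/\la$ and $B_{x,\rho}\subset te_n+D$. Every point of $(H\setminus F)\cap B_{x,\rho}$ lies in $K'\setminus F$ or in the slab $\{0<x_n\le t\}$. By \eqref{density}, $\rho^n\le C\de^n+C\de\rho^{n-1}$, that is, $\rho\le C\de$. Thus $\ov{H\setminus F}\subset I_{C\de}(\R^n\setminus D)$, and in particular $0\notin\ov{H\setminus F}$.

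The two inclusions give $N\subset I_{C\de}(\pa D)$, which implies the estimate in \eqref{projection}. Clearly $\pi(N)\subset M_0$. Conversely, a closed ray in $\ov H$ starting at the origin is covered by the closed sets $\ov F$ and $\ov{H\setminus F}$, and it meets both of them. Being connected, it meets their intersection $N$.
\end{proof}

\subsection{Radial parametrization of the interface}

We now add a minimality condition and recall the regularity criterion that goes with it.

\begin{definition}\label{def minimal}
A set $F\subset H$ is \emph{$\la$-minimal} if there are maps $L:\R^n\to GL(n)$ and $b:\R^n\to\R^n$, with $\|L\|,\|L^{-1}\|,\Lip L,\Lip b\le\la$ and $|b|\le1-1/\la$, such that
\begin{equation}\label{minimality}
\PHI(F)\le\PHI(G)+\la\,|F\Delta G|\qquad\forall G\subset H\cap I_1(F)\,,
\end{equation}
where
\[
\PHI(G)=\int_{H\cap\pa^*G}\Phi(x,\nu_G)\,d\Ha\,,\qquad\Phi(x,\nu)=|L(x)\nu|-b(x)\cdot L(x)\nu\,.
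\]
\end{definition}

For unit vectors $\nu$, the integrand $\Phi$ is bounded below, it is smooth in $\nu$, it is Lipschitz in $x$ together with its $\nu$-derivatives, and $\nabla^2_\nu\Phi$ is positive definite on $\nu^\perp$, all with bounds depending only on $n$ and $\la$. It is therefore a regular elliptic integrand in the sense of \cite[Definition 1.1]{DPM}, and $F$ is an almost-minimizer in the sense of \cite[Definition 1.8]{DPM}. The small-excess criterion is proved in \cite[Theorem 3.1 and sections 3--4]{DPM} on the wall and in \cite{DS} in the interior. We need it in the following form.

\begin{theorem}[\cite{DPM,DS}]\label{thm reg}
There is $\eta=\eta(n,\la)\in(0,1)$ with the following property. Let $F$ be $\la$-minimal, $x\in N=\ov{H\cap\pa F}$ and $\rho\le\eta$, with either $x_n=0$ or $x_n\ge\rho$. Suppose that, for some unit vector $e$,
\begin{equation}\label{excess}
\frac1{\rho^{n-1}}\int_{B_{x,\rho}\cap H\cap\pa^*F}|\nu_F-e|^2\,d\Ha\le\eta\,.
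\end{equation}
Then, inside $B_{x,\eta\rho}$, the set $N$ is a $C^{1,1/2}$-hypersurface with boundary $N\cap\pa H$, and its unit normal $\nu$, which extends $\nu_F$ from $H\cap\pa^*F$, satisfies $|\nu(y)-\nu(z)|\le\eta^{-1}(|y-z|/\rho)^{1/2}$.
\end{theorem}

\begin{proposition}\label{prop graph}
Let $F$ be as in Proposition \ref{prop hd}, translated so that \eqref{projection} holds. Assume also that $F$ is $\la$-minimal. If $\de$ is small, then for every $\alpha\in(0,1)$ the set $N$ is a $C^{1,\alpha}$-hypersurface with boundary $N\cap\pa H$, and $\pi:N\to M_0$ is a $C^{1,\alpha}$-diffeomorphism. Its inverse $f$ satisfies
\begin{equation}\label{f estimate}
\|f-\Id\|_{C^1(M_0)}\le C\,\de^{1/(2n)}\,.
\end{equation}
\end{proposition}

\begin{proof}
\noindent{\it Step one}: We show that $N$ is a $C^{1,1/2}$-hypersurface with boundary $N\cap\pa H$, and that
\begin{equation}\label{holder}
|\nu(y)-\nu(z)|\le C\,|y-z|^{1/2}\qquad\forall y,z\in N\,.
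\end{equation}
We have $|\nu_F-X|^2=2(1-X\cdot\nu_F)+|X|^2-1$, and $|X|\le1+C\de$ on $N$ by \eqref{projection}. Hence \eqref{identity} and $P(F)\le C$ give
\begin{equation}\label{L2 normal}
\int_{H\cap\pa^*F}|\nu_F-X|^2\,d\Ha\le2\de^{2n}+C\de\le C\de\,.
\end{equation}
Let $x\in N$, $e=X(\pi(x))$ and $\de\le\rho\le1/\la$. Then $|X-e|\le C\rho$ on $B_{x,\rho}$, so by \eqref{density} and \eqref{L2 normal} the left-hand side of \eqref{excess} is at most $C(\de\rho^{1-n}+\rho^2)$. We can thus fix $\rho_1\le\min\{\eta,1/\la\}$ such that, for any given $\rho\le\rho_1$, \eqref{excess} holds at every $x\in N$ as soon as $\de$ is small in terms of $\rho$.

Next we note that
\[
\dist(x,N\cap\pa H)\le C(x_n+\de)\qquad\forall x\in N\,.
\]
Indeed, $\pa D$ meets $\pa H$ transversally, so $\pi(x)$ lies within $C(x_n+\de)$ of a point of $M_0\cap\pa H$. By \eqref{projection} that point equals $\pi(y)$ for some $y\in N$, and necessarily $y\in\pa H$.

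We can therefore fix $\rho_2\le\rho_1$ such that, for $\de$ small, every $x\in N$ with $x_n<\rho_2$ lies within $\eta\rho_1/2$ of $N\cap\pa H$. Apply Theorem \ref{thm reg} with $\rho=\rho_1$ at the points of $N\cap\pa H$, and with $\rho=\rho_2$ at the points of $N\cap\{x_n\ge\rho_2\}$. Its conclusions then hold in $B_{x,\eta\rho_2/2}$ for every $x\in N$, which proves the claim.

\medskip

\noindent{\it Step two}: We show that
\begin{equation}\label{sup normal}
s:=\max_N|\nu-X|\le C\,\de^{1/(2n)}\,.
\end{equation}
Let the maximum be attained at $x$. Clearly $s\le C$, and by \eqref{holder} we have $|\nu-X|\ge s/2$ on $N\cap B_{x,\rho}$, where $\rho=cs^2\le1/\la$. By \eqref{density} and the relative isoperimetric inequality in the convex set $H\cap B_{x,\rho}$, which contains a ball of radius $\rho/2$, we have $P(F;H\cap B_{x,\rho})\ge c\rho^{n-1}$. Then \eqref{L2 normal} gives $s^{2n}\le C\de$.

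\medskip

\noindent{\it Step three}: We show that $\pi:N\to M_0$ is a $C^1$-diffeomorphism and that \eqref{f estimate} holds. Let $x\in N$ and $y=\pi(x)$. By \eqref{projection} and \eqref{sup normal}, $|x-y|+|\nu(x)-X(y)|\le C\de^{1/(2n)}$. Since $\nabla\pi(y)$ is the identity on $X(y)^\perp$, it follows that
\begin{equation}\label{dpi}
|\nabla\pi(x)v-v|\le C\,\de^{1/(2n)}|v|\qquad\forall v\in T_xN\,.
\end{equation}
As $\pi$ sends boundary points to boundary points and interior points to interior points, $\pi:N\to M_0$ is a local diffeomorphism of manifolds with boundary. Since $N$ is compact and $M_0$ is connected, it is a finite covering.

To count the sheets, note that $y\cdot X(y)\ge(1-|\tau|)V(\tau)^{-1/n}$ on $\pa D$, so that $x\cdot\nu(x)>0$ on $N$. Thus a ray from the origin into $H$ passes from the inside of $F$ to the outside each time it meets $N$. This cannot happen at two consecutive intersections, so there is only one sheet. Now \eqref{f estimate} follows from \eqref{projection} and \eqref{dpi}.

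\medskip

\noindent{\it Step four}: It remains to show that $N$, and hence $f$, is of class $C^{1,\alpha}$ for every $\alpha<1$. This is a routine difference quotient argument. We give it near a point of $N\cap\pa H$; at interior points one replaces half-balls by balls.

By \eqref{sup normal}, $N$ is transversal to $\pa H$. So there are orthonormal coordinates $(z,t)\in\R^{n-1}\times\R$, centered at the given point, in which $H=\{z_1>0\}$ and $F$ is locally the subgraph of a function $u\in C^{1,1/2}(\ov U)$ on a half-ball $U\subset\{z_1>0\}$. Set
\[
a(z,\xi)=\nabla_\xi\big[\Phi\big((z,u(z)),(-\xi,1)\big)\big]\,.
\]
Then $a$ and $\nabla_\xi a$ are locally Lipschitz, and $\nabla_\xi a$ is positive definite. Let $\varphi\in C^1(\ov U)$ vanish near the curved part of $\pa U$. Testing \eqref{minimality} with the subgraph of $u+h\varphi$ and letting $h\to0^\pm$, we find $|\int_Ua(z,\nabla u)\cdot\nabla\varphi|\le C'\int_U|\varphi|$, with $C'$ independent of $\varphi$. Hence there is $k\in L^\infty(U)$ such that, for all such $\varphi$,
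\begin{equation}\label{EL}
\int_Ua(z,\nabla u)\cdot\nabla\varphi=\int_Uk\,\varphi\,.
\end{equation}
For $i\ge2$, the quotients $w_h=(u(\cdot+he_i)-u)/h$ therefore satisfy, on a smaller half-ball,
\[
\int(Q_h\nabla w_h+Y_h)\cdot\nabla\varphi=0\,,\qquad Q_h=\int_0^1\nabla_\xi a(z,\nabla u+\theta h\nabla w_h)\,d\theta\,.
\]
Here $Y_h$ is the sum of a difference quotient of $a$ in $z$ and of $e_i\int_0^1k(\cdot+\theta he_i)\,d\theta$. Thus $w_h$ and $Y_h$ are uniformly bounded, while the matrices $Q_h$ are uniformly elliptic and equicontinuous. Under these conditions the local $W^{1,p}$-estimate for the linear conormal problem (see, e.g., \cite{DK}) bounds $\nabla w_h$ in $L^p$ on a still smaller half-ball, uniformly in $h$, for every $p<\infty$.

On that half-ball we get $\pa_i\nabla u\in L^p$, and so $\pa_i[a(z,\nabla u)]\in L^p$, for $i\ge2$. By \eqref{EL}, also $\pa_1[a_1(z,\nabla u)]\in L^p$. By Morrey's embedding, $a_1(z,\nabla u)$ and the $\pa_iu$ with $i\ge2$ are of class $C^{0,\alpha}$ for every $\alpha<1$. Since $\pa a_1/\pa\xi_1>0$, so is $\pa_1u$.
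\end{proof}

\section{Almost-minimality and concentration at the wall}\label{section concentration}

From now on $A$, $\s$ and $g$ are as in Theorem \ref{thm main}, and $C$, $c$ and $m_0$ are positive constants depending only on them. We assume $m\le m_0$, decreasing $m_0$ when needed, we let $E=E_m$ be any minimizer in \eqref{problem}, and we set
\[
\e=m^{1/n}\,.
\]
Let $T:\R^n\to\R^n$ be a Lipschitz extension of $\s\nu_A$ with $|T|\le\max|\s|<1$. By the divergence theorem, for every $G\subset A$,
\begin{equation}\label{absorb}
\E(G)=\int_{A\cap\pa^*G}(1-T\cdot\nu_G)\,d\Ha+\int_G(g+\Div T)\,dx\,.
\end{equation}
Extending $\nu_A$ in the same way we find $P(G;\pa A)\le P(G;A)+C|G|$, and thus
\begin{equation}\label{coercive}
c\,P(G)-C\,|G|\le\E(G)\le P(G)+C\,|G|\,.
\end{equation}
The integrand $|\nu|-T\cdot\nu$ is continuous, nonnegative and convex in $\nu$, so $\E$ is lower semicontinuous in $L^1$ by \eqref{absorb} and Reshetnyak's theorem.

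The next lemma is the main point of the proof.

\begin{lemma}\label{lemma penalty}
There is $\Lambda=\Lambda(A,\s,g)$ such that
\begin{equation}\label{penalty}
\E(E)\le\E(G)+\frac\Lambda\e\,\big||G|-|E|\big|\qquad\forall G\subset A\,.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $\Lambda$ is large, and $C$ and $c$ do not depend on it. By \eqref{coercive} and lower semicontinuity, the right-hand side of \eqref{penalty} has a minimizer $G\subset A$. If $|G|=m$, its minimum value is at least $\gamma(m)=\E(E)$, and we are done. We assume $|G|\ne m$ and seek a contradiction.

Comparison with a ball of volume $m$ in $A$ gives, by \eqref{coercive},
\[
c\,P(G)+\Big(\frac\Lambda\e-C\Big)\big||G|-m\big|\le C\e^{n-1}\,.
\]
Hence, for $\Lambda$ large,
\begin{equation}\label{bounds G}
P(G)\le C\e^{n-1}\,,\qquad\frac{\e^n}2\le|G|\le2\e^n\,.
\end{equation}
Let $u=1_G*\kappa$, where $\kappa\in C^\infty_c(B_r)$ is a standard mollifier, so that $0\le\kappa\le Cr^{-n}$ and $|\nabla\kappa|\le Cr^{-n-1}$. Since $\pa A$ is of class $C^{1,1}$, the set $A$ is a union of open balls of a fixed radius $r_0$. We take $r\le r_0/2$.

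\medskip

\noindent{\it Step one}: We show that, for $r=c\,\e$ with $c$ small, there are a ball $B_{z,r_0}\subset A$ and a point $y\in B_{z,r_0-r}$ with $u(y)\ge1/2$. By Fubini's theorem and the inequality $|G\Delta(G-h)|\le|h|\,P(G)$,
\[
\int_G|B_{x,2r}\setminus G|\,dx=\int_{B_{2r}}|G\setminus(G-h)|\,dh\le C\,r^{n+1}P(G)\,.
\]
By \eqref{bounds G}, some $x\in G$ satisfies $|B_{x,2r}\setminus G|\le Cr^{n+1}/\e$. Choose $B_{z,r_0}\subset A$ containing $x$, and then $y\in B_{z,r_0-r}$ with $|y-x|\le r$. We get
\[
1-u(y)\le Cr^{-n}|B_{x,2r}\setminus G|\le C\,r/\e\,,
\]
and we fix $r=c\,\e$ so that this is at most $1/2$.

\medskip

\noindent{\it Step two}: We show that
\begin{equation}\label{gradient}
|\nabla u|\le\frac C{\Lambda\e}\qquad\text{on }B_{z,r_0-r}\,.
\end{equation}
Let $G_t$ be the image of $G$ under the flow of a field $Y\in C^\infty_c(A;\R^n)$. The wetted region does not move, and for small $t$ both $|P(G_t;A)-P(G;A)|$ and $|G_t\Delta G|$ are at most $C|t|\,\|Y\|_{C^1}P(G)$. Moreover $|G_t|=|G|+t\int_G\Div Y+o(t)$; see \cite[Chapter 17]{Book}. Since $|G|\ne m$, we can choose the sign of $t$ that lowers the penalty, and the minimality of $G$ gives
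\[
\frac\Lambda\e\,\Big|\int_G\Div Y\Big|\le C\,\|Y\|_{C^1}\,P(G)\,.
\]
Given $w\in B_{z,r_0-r}$ and a unit vector $e$, take $Y=\kappa(w-\cdot)\,e$. The integral equals $-e\cdot\nabla u(w)$, and the right-hand side is at most $Cr^{-n-1}\e^{n-1}\le C\e^{-2}$. This proves \eqref{gradient}.

\medskip

\noindent{\it Step three}: By the previous steps, $u\ge1/4$ on $B_{z,r_0-r}\cap B_{y,c\Lambda\e}$. Therefore
\[
2\e^n\ge|G|=\int_{\R^n}u\ge c\,\min\{\Lambda\e,r_0\}^n\,,
\]
which is false when $\Lambda$ is large and $m_0$ is small.
\end{proof}

Density estimates now follow in the usual way.

\begin{lemma}\label{lemma density}
For both $G=E$ and $G=A\setminus E$,
\[
|G\cap B_{x,\rho}|\ge c\,\rho^n\,,\qquad P(G;B_{x,\rho})\le C\rho^{n-1}\,,\qquad\forall x\in\ov G\,,\ \rho\le c\,\e\,.
\]
\end{lemma}

\begin{proof}
Let $x\in\ov E$ and $v(\rho)=|E\cap B_{x,\rho}|>0$. For a.e. $\rho$,
\[
\E(E\cap B_{x,\rho})+\E(E\setminus B_{x,\rho})=\E(E)+2v'(\rho)\,.
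\]
Testing \eqref{penalty} with $E\setminus B_{x,\rho}$ and using \eqref{coercive}, we get $c\,P(E\cap B_{x,\rho})\le2v'+Cv/\e$. By the isoperimetric inequality $v\le C\rho\,P(E\cap B_{x,\rho})$, so the last term can be absorbed when $\rho\le c\,\e$. For a.e. such $\rho$ we obtain
\[
v^{(n-1)/n}\le C\,P(E\cap B_{x,\rho})\le C\,v'\le C\rho^{n-1}\,.
\]
This gives the perimeter bound and, by integration, the volume bound.

If $(\s,g)$ is replaced by $(-\s,-g)$, then the energy of $A\setminus G$ equals $\E(G)-\E(A)$ for every $G\subset A$. Thus $A\setminus E$ satisfies \eqref{penalty} for the new energy, and the same argument applies to it.
\end{proof}

\begin{notation}\label{notation flat}
Near $q\in\pa A$, the container is the epigraph of a $C^{1,1}$-function over its tangent plane. So there are a linear isometry $R$ and a function $\zeta$ on $\R^{n-1}$, with $\zeta(0)=0$, $\nabla\zeta(0)=0$ and $\|\zeta\|_{C^{1,1}}\le C$, such that the map
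\[
\phi_q(x)=q+R\big(x+\zeta(x_1,\dots,x_{n-1})\,e_n\big)
\]
has the following property: for $|x|<c$, we have $\phi_q(x)\in A$ if and only if $x\in H$. This map is a \emph{volume-preserving} diffeomorphism of $\R^n$, and $\phi_q$, $\phi_q^{-1}$ and $\nabla\phi_q$ are $C$-Lipschitz. Let $G\subset H\cap B_\rho$ with $\rho<c$. On $\ov{B_\rho}$ the tangential Jacobians of $\phi_q$ are within $C\rho$ of $1$, and on $\ov{B_\rho}\cap\pa H$ the function $\s\circ\phi_q$ is within $C\rho$ of $\s(q)$. Since also $|G|\le C\rho\,P(G)$, the area formula gives
\begin{equation}\label{flat}
\big|\E(\phi_q(G))-\F_{H,\s(q)}(G)\big|\le C\rho\,P(G)\,.
\end{equation}
\end{notation}

\begin{lemma}\label{lemma one drop}
There is $q\in\ov E\cap\pa A$ such that $E\subset B_{q,C\e}$ and $\s(q)\le\s_0+C\e$. Moreover $P(E)\le C\e^{n-1}$ and $|\gamma(m)-\psi(\s_0)\,\e^{n-1}|\le C\e^n$.
\end{lemma}

\begin{proof}
Let $\s(q_0)=\s_0$. The set $\phi_{q_0}(\e K(\s_0))$ has volume $m$, so \eqref{flat} gives
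\begin{equation}\label{upper}
\E(E)=\gamma(m)\le\psi(\s_0)\,\e^{n-1}+C\e^n\,.
\end{equation}
In particular $P(E)\le C\e^{n-1}$ by \eqref{coercive}.

Let $\rho=c\,\e$ be as in Lemma \ref{lemma density}, and take a maximal family of disjoint balls $B_{x_j,\rho}$ with centers in $\ov E$. Each contains a volume at least $c\,m$ of $E$, so there are at most $C$ of them. The balls $B_{x_j,2\rho}$ cover $\ov E$. Intersecting $E$ with the connected components of their union, we split $E$ into $k\le C$ sets $E^1,\dots,E^k$ with disjoint closures, such that
\[
\diam E^i\le C\e\,,\qquad t_i:=\frac{|E^i|}m\ge c\,,\qquad\sum_{i=1}^kt_i=1\,,\qquad\E(E)=\sum_{i=1}^k\E(E^i)\,.
\]
If $\ov{E^i}$ contains a point $q_i\in\pa A$, let $\tau_i=\s(q_i)$; otherwise let $\tau_i=1$. In both cases
\begin{equation}\label{lower}
\E(E^i)\ge\psi(\tau_i)\,|E^i|^{(n-1)/n}-C\e^n\,.
\end{equation}
In the first case this follows from \eqref{flat} and \eqref{half-space inequality}, applied to $\phi_{q_i}^{-1}(E^i)$. In the second it follows from the Euclidean isoperimetric inequality, whose constant is $\psi(1)$. Adding up and using \eqref{upper},
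\begin{equation}\label{sum}
\sum_{i=1}^k\psi(\tau_i)\,t_i^{(n-1)/n}\le\psi(\s_0)+C\e\,.
\end{equation}
The function $\psi$ is increasing and $\psi'(\s_0)>0$, so $\psi(\tau)\ge\psi(\s_0)+c(\tau-\s_0)$ for $\tau\in[\s_0,1]$. If $k\ge2$, then every $t_i\le1-c$, and the sum in \eqref{sum} is at least $(1-c)^{-1/n}\psi(\s_0)$. This is impossible for $m_0$ small. Hence $k=1$, and \eqref{sum} gives $\tau_1\le\s_0+C\e<1$. So $\ov E$ meets $\pa A$ and we can take $q=q_1$. The estimate on $\gamma(m)$ follows from \eqref{upper} and \eqref{lower}.
\end{proof}

\section{Convergence to the spherical cap}\label{section conclusion}

With $q$ as in Lemma \ref{lemma one drop}, we flatten and rescale the droplet by setting
\[
\phi=\phi_q\,,\qquad F=\frac{\phi^{-1}(E)}\e\subset H\cap B_C\,.
\]
We check that section \ref{section half-space} applies to $F$ with $\tau=\s_0$.

\begin{lemma}\label{lemma blow-up}
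The set $F$ is $\la$-regular and $\la$-minimal for some $\la=\la(A,\s,g)$, and $\F_{H,\s_0}(F)\le\psi(\s_0)+C\e$.
\end{lemma}

\begin{proof}
We have $|F|=1$, $\diam F\le C$ and $0\in\ov F$. For balls that meet $\ov F$, the estimates \eqref{density} follow from Lemma \ref{lemma density}, because $\phi$ is bi-Lipschitz; for the other balls they are trivial. By \eqref{flat} and Lemma \ref{lemma one drop},
\[
\F_{H,\s_0}(F)\le\F_{H,\s(q)}(F)\le\e^{1-n}\,\E(E)+C\e\le\psi(\s_0)+C\e\,.
\]
Finally, the maps $L(x)=\cof\nabla\phi(\e x)$ and $b(x)=T(\phi(\e x))$ satisfy the bounds of Definition \ref{def minimal} when $\la$ is large. If $G\subset H\cap I_1(F)$, then $\phi(\e G)\subset A$, and a change of variables in \eqref{absorb} gives
\[
\e^{1-n}\,\E(\phi(\e G))=\PHI(G)+\e\int_G(g+\Div T)(\phi(\e x))\,dx\,.
\]
Since $|\phi(\e G)|=\e^n|G|$, \eqref{penalty} yields $\PHI(F)\le\PHI(G)+(\Lambda+C\e)\,|F\Delta G|$.
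\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Lemma \ref{lemma blow-up} we can apply Propositions \ref{prop hd} and \ref{prop graph} with $\de=C\e^{1/(2n)}=Cm^{1/(2n^2)}$. We obtain $z\in\pa H$ and a map $f$ from $M_0$ onto $N=\ov{H\cap\pa F}-z$ such that
\begin{equation}\label{final}
\hd(N,M_0)\le C\,m^{1/(2n^2)}\,,\qquad\|f-\Id\|_{C^1(M_0)}\le C\,m^{1/(4n^3)}\,.
\end{equation}
For every $\alpha\in(0,1)$, $N$ is a $C^{1,\alpha}$-hypersurface with boundary $N\cap\pa H$, and $f$ is a $C^{1,\alpha}$-diffeomorphism. Since $F\subset B_C$, \eqref{final} implies $|z|\le C$. Set
\[
p_m=\phi(\e z)\in\pa A\,,\qquad S_m=\nabla\phi(0)^{-1}\,,\qquad f_m(x)=\phi\big(\e(z+f(x))\big)\,.
\]
Then $|p_m-q|\le C\e$, so \eqref{main position} follows from Lemma \ref{lemma one drop}. As $\phi$ is a $C^{1,1}$-diffeomorphism, $M_m=\phi(\e(z+N))$ and $f_m:M_0\to M_m$ have the stated regularity, and $\bd(M_m)=M_m\cap\pa A$. Finally, the map
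\[
\Theta(x)=S_m\Big(\frac{\phi(\e(z+x))-p_m}\e\Big)
\]
satisfies $\Theta(0)=0$ and $\|\nabla\Theta(x)-\Id\|\le C\e\,(1+|x|)$. It is thus $C\e$-close to the identity in $C^1$ on a fixed ball containing $N$. Since
\[
S_m\Big(\frac{M_m-p_m}\e\Big)=\Theta(N)\,,\qquad S_m\Big(\frac{f_m-p_m}\e\Big)=\Theta\circ f\,,
\]
the two estimates in \eqref{final} give \eqref{main hd} and \eqref{main C1}.
\end{proof}

\end{document}
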